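\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\W}{\Omega}
\newcommand{\dd}{\delta}
\newcommand{\e}{\epsilon}
\newcommand{\z}{\zeta}
\newcommand{\p}{\partial}
\newcommand{\cl}{\overline}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\uplim}{\operatorname{lim\,sup}^*}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Exact asymptotics at non-pseudoconvex points]{Exact asymptotics of the Kobayashi and Sibony metrics at non-pseudoconvex points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At a non-pseudoconvex boundary point, the Kobayashi and Sibony metrics grow like $\dd^{-3/4}$ and $\dd^{-1/2}$ in the normal direction. We identify the leading coefficients for generic domains and for two explicit classes, and we compute them for ring domains. We also construct smooth domains for which the leading coefficients do not exist.
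\end{abstract}

\section{Introduction}

Let $\W\subset\C^n$, $n\ge2$, be a bounded domain with $C^2$ boundary. For $P\in\p\W$, let $\nu$ be the unit outer normal and $P_\dd=P-\dd\nu$. Write $F_K$, $F_S$, $F_C$ for the Kobayashi, Sibony and Carath\'eodory metrics. On strongly pseudoconvex domains, Graham \cite{Gr} found the exact asymptotics of $F_K$ and $F_C$. If the Levi form at $P$ has a negative eigenvalue, then Forn\ae ss and Lee \cite{FL}, building on Krantz \cite{Kr}, proved that
\[
F_K^\W(P_\dd,\nu)\approx\dd^{-3/4},\qquad F_S^\W(P_\dd,\nu)\approx\dd^{-1/2},\qquad F_C^\W(P_\dd,\nu)\approx1 .
\]
We ask whether these estimates can be replaced by limits. In Section 2 we define constants $\kappa(\W)$ and $\sigma(\W)$ by extremal problems at $P$ itself. The first concerns analytic discs touching $\p\W$ at $P$, and the second concerns plurisubharmonic functions with a pole at $P$.

\begin{thm}\label{main}
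Let $\W\subset\C^n$ be a bounded domain with $C^2$ boundary, and suppose that the Levi form at $P\in\p\W$ has a negative eigenvalue. Then $F_C^\W(P_\dd,\nu)$ has a finite positive limit as $\dd\to0$, the constants $\kappa(\W)$, $\sigma(\W)$ are finite and positive, and
\[
\limsup_{\dd\to0}\dd^{3/4}F_K^\W(P_\dd,\nu)\le\kappa(\W),\qquad
\liminf_{\dd\to0}\dd^{1/2}F_S^\W(P_\dd,\nu)\ge\sigma(\W).
\]
The equalities
\begin{align}
\lim_{\dd\to0}\dd^{3/4}F_K^\W(P_\dd,\nu)&=\kappa(\W),\tag{K}\\
\lim_{\dd\to0}\dd^{1/2}F_S^\W(P_\dd,\nu)&=\sigma(\W)\tag{S}
\end{align}
hold in the following cases.
\begin{enumerate}
\item[(a)] Let $\rho$ be a $C^2$ defining function of $\W$ and put $\W_t=\{\rho<t|x-P|^4\}$ for small $|t|$. Both {\rm(K)} and {\rm(S)} hold on $\W_t$ for all but countably many $t$.
\item[(b)] {\rm(K)} holds if $\W=D\setminus K$, where $D$ is pseudoconvex and $K\subset D$ is a compact convex body with no segment in its boundary.
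\item[(c)] {\rm(S)} holds if the compact set $\p\W$ is B-regular. This includes all domains in $\C^2$ whose boundary is real-analytic or of finite type.
\end{enumerate}
\end{thm}

For the ring domains of \cite{Kr,FL} the limits can be computed.

\begin{thm}\label{ring}
Let $0<r<1$, $m\ge2$, $\W=\{(z_0,w)\in\C\times\C^{n-1}:r^2<|z_0|^2+|w|^m<1\}$ and $P=(r,0)$. Then
\begin{equation}\label{ringS}
\lim_{\dd\to0}\dd^{1-1/m}F_S^\W(P_\dd,\nu)=\frac1m\Big(\frac{m-1}2\Big)^{1-1/m}\Big(\frac{2r}{1-r^2}\Big)^{1/m}.
\end{equation}
If $m=2$, then also
\begin{equation}\label{ringK}
\lim_{\dd\to0}\dd^3F_K^\W(P_\dd,\nu)^4=\frac1{1-r^2}\min\Big(r\beta+\sqrt{r^2\beta^2+|a|^2}\Big),
\end{equation}
where the minimum is over $\beta>0$ and $a_2,a_3,a\in\C$ such that $\re(-1+t+a_2t^2+a_3t^3+at^4)\le\beta|t|^4$ for all $t\in\C$.
\end{thm}

For instance, $F_S(P_\dd,\nu)\sim(6\dd)^{-1/2}$ on the shell $\{1/2<|x|<1\}$. Rescaling \eqref{ringS} shows that the limit depends on the outer radius, so the Levi form at $P$ does not determine it.

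One would like to have the limits for every domain. This is false.

\begin{thm}\label{counter}
For each $n\ge2$ there are a bounded domain $\W\subset\C^n$ with $C^\infty$ boundary and a non-pseudoconvex point $P$ for which $\dd^{3/4}F_K^\W(P_\dd,\nu)$ has no limit. For each $n\ge3$ there are such $\W$ and $P$ for which $\dd^{1/2}F_S^\W(P_\dd,\nu)$ has no limit.
\end{thm}

We do not know whether (S) can fail when $n=2$.

The estimates of \cite{FL,Kr} have been extended to arbitrary vectors and to other metrics by Dieu, Nikolov and Thomas \cite{DNT}; see also Fu \cite{Fu}. Nikolov and Thomas \cite{NT} treat general model domains. Nikolov, \"Okten and Thomas \cite{NOT} find the order of $F_K$ in all directions at many Levi nondegenerate points, and Edigarian and Nikolov \cite{EN} find the order of the Green function. These results determine the normal growth up to multiplicative constants. We use the quadratic discs of \cite[Lemma 7]{DNT}, and from \cite{FL} the idea of combining two nearly tangential discs with the triangle inequality.

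Section 2 contains the definitions and two patching lemmas. Formula \eqref{ringS} is proved in Section 3, Theorem \ref{main} and formula \eqref{ringK} in Section 4, and Theorem \ref{counter} in Section 5.

\section{Background}

We abbreviate plurisubharmonic to psh. For an open set $\W$ and $x_0\in\W$, the number $1/F_K^\W(x_0,\xi)$ is the supremum of all $|\lambda|$ for which some holomorphic $\phi:\D\to\W$ has $\phi(0)=x_0$ and $\phi'(0)=\lambda\xi$. The number $F_C^\W(x_0,\xi)$ is the supremum of $|df(x_0)\xi|$ over holomorphic $f:\W\to\D$.

A \emph{Sibony function} with pole $x_0$ is a psh function $u\le0$ on $\W$ such that $e^{2u}$ is $C^2$ near $x_0$ and vanishes there. Let $q_u^2$ be the complex Hessian of $e^{2u}$ at $x_0$. Then $F_S^\W(x_0,\xi)=\sup_uq_u(\xi)$ is a seminorm in $\xi$. All three metrics decrease under holomorphic maps; see \cite{S1} for $F_S$.

On a complex line through $x_0$, the quadratic Taylor polynomial of $e^{2u}$ is $|t|^2\varphi(\arg t)$ and has a subharmonic logarithm. So $\log\varphi$ is convex and periodic, hence constant. It follows that $e^{u(x_0+\xi)}=q_u(\xi)+o(|\xi|)$. For a disc $\phi$ in $\W$ with $\phi(0)=x_0$, the function $u\circ\phi-\log|t|$ is subharmonic, and so
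\begin{equation}\label{schwarz}
\log q_u(\phi'(0))\le\max_{|t|=s}u(\phi(t))-\log s .
\end{equation}

Let $\W$ and $P$ be as in Theorem \ref{main}, and write $x=(z,w)\in\C\times\C^{n-1}$. Make a translation, a unitary transformation and a shear $(z,w)\mapsto(z+Q(w),w)$ with $Q$ quadratic. We may then assume that $P=0$, $P_\dd=(-\dd,0)$, $\nu=(1,0)$, and that a defining function is
\begin{equation}\label{taylor}
\rho=\re z-H(w)+O(|z||x|)+o(|x|^2).
\end{equation}
Here $H$ is a Hermitian form with a positive eigenvalue. Put $\|x\|=\max(|z|^{1/2},|w|)$. Then $\log\|x\|$ is psh, and
\begin{equation}\label{normal}
\rho=\re z-H(w)+o(\|x\|^2),\qquad \p_z\rho=\tfrac12+o(1),\qquad \p_w(\rho+H)=o(\|x\|).
\end{equation}

We now define $\kappa$. For $|a|\le\beta$ let
\[
\Lambda(a,\beta)=\max\{|a_1|:\ \re(-1+a_1t+a_2t^2+a_3t^3+at^4)\le\beta|t|^4\text{ for all }t\in\C\}.
\]
The polynomials in question form a nonempty compact set, by the Borel--Carath\'eodory inequality. We have $\Lambda(0,0)=0$, $\Lambda(0,1)>0$ and $\Lambda(a,\beta)=\beta^{1/4}\Lambda(|a|/\beta,1)$. On $[0,1]$ the function $\Lambda(\cdot,1)$ is upper semicontinuous by compactness. It is lower semicontinuous because we may take convex combinations with $-1$ and $-1+t^4$. Thus $\Lambda$ is continuous.

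A \emph{contact disc} is a holomorphic map $\psi:\D\to\cl\W$ of the form
\[
\psi(\z)=\big(a\z^4+O(\z^5),\ b\z^2+O(\z^3)\big).
\]
By \eqref{normal}, $|a|\le H(b)$. We put $\Lambda(\psi)=\Lambda(a,H(b))$ and
\[
1/\kappa(\W)=\sup\{\Lambda(\psi):\psi(\D)\subset\W\cup\{0\}\},\qquad
1/\bar\kappa(\W)=\sup\{\Lambda(\psi):\psi(\D)\subset\cl\W\}.
\]
The Cauchy estimates and the discs $(0,b\z^2)$ with $b$ small give $0<\bar\kappa\le\kappa<\infty$.

Next we define $\sigma$. A \emph{gauge} is a function $h\ge0$ on $\C^{n-1}$ such that $\log h$ is psh and $h(tw)=|t|h(w)$ for $t\in\C$. It is \emph{admissible} if there is a psh function $u\le0$ on $\W$ with
\begin{equation}\label{adm}
\log h(w)\le u(x)\le\log\|x\|+O(1)\qquad\text{for }x\in\W\text{ near }0 .
\end{equation}
We put
\[
\sigma(\W)=8^{-1/2}\sup\{c:\ h^2\ge c^2H\text{ for some admissible }h\}.
\]
A small multiple of $|w|$ is admissible, so $\sigma(\W)>0$.

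A compact set $Y\subset\C^n$ is \emph{B-regular} if every continuous function on $Y$ is a uniform limit on $Y$ of functions that are continuous and psh near $Y$ \cite{S2}.

If $u_j$ are psh and locally uniformly bounded above, we write
\[
(\uplim u_j)(x)=\limsup_{j\to\infty,\ y\to x}u_j(y).
\]
This function is psh, where we allow the constant $-\infty$. Its maximum on a compact set is at least the upper limit of the maxima of the $u_j$.

We also use the standard gluing lemma. Let $u$ be psh on $\W$, let $v$ be psh on an open set $U\subset\W$, and suppose that $\limsup v\le u$ at each point of $\W\cap\p U$. Then the function equal to $\max(u,v)$ on $U$ and to $u$ elsewhere is psh. We say that $v$ is \emph{glued to $u$ on $U$}.

\begin{lemma}\label{patch}
Let $N(x)$ be $\|x\|$ or $|x-x_0|$, and let $C,\e,s>0$. The following holds for all $s'>0$ that are small enough in terms of $C,\e,s$.

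Let $u\le0$ be psh on $\W\cap\{N>s'/2\}$ and let $\Psi\le0$ be psh on $\W\cap\{N<2s\}$. Suppose that $u\le\log N+C$ and $\Psi\ge\log N-C$ where $s'\le N\le s$, and that $\Psi\le u+\e$ where $N=s$. Then some psh function $\le0$ on $\W$ equals $\Psi-2\e$ on $\W\cap\{N<s'\}$.
\end{lemma}

\begin{proof}
Let $\eta=\e/(|\log s|+C+\e)$. Where $N=s$ we have $\eta u\ge-\e$, so $\Psi-2\e\le(1+\eta)u$. Where $N=s'$ the opposite inequality holds if $s'$ is small. Take $(1+\eta)u$ for $N\ge s$, take $\Psi-2\e$ for $N\le s'$, and take the maximum of the two in between.
\end{proof}

\begin{lemma}\label{smoothpole}
Let $u\le0$ be psh on $\W$ and let $q$ be a Hermitian seminorm. If $u=\log|x-x_0|+O(1)$ and $u\ge\log q(x-x_0)$ near $x_0\in\W$, then $F_S^\W(x_0,\cdot)\ge q$.
\end{lemma}

\begin{proof}
Choose $c>0$ with $e^u\ge c|x-x_0|$ near $x_0$. Lemma \ref{patch}, applied to
$\Psi=\frac12\log\big((1-\e)q(x-x_0)^2+\e c^2|x-x_0|^2\big)$,
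produces a Sibony function. Let $\e\to0$.
\end{proof}

\section{The Sibony metric on a ring domain}

In this section $m\ge2$ is real and $\|x\|=\max(|z|^{1/m},|w|)$. We use this $\|x\|$ in \eqref{adm} and in Lemma \ref{patch}. Put
\[
c_m=\frac1m\Big(\frac{m-1}2\Big)^{1-1/m},\qquad\text{so that }c_2=8^{-1/2}.
\]

Both estimates rest on one function of one variable. Let
\[
\Pi=\{Z\in\C:(2m-2)\re Z\ge1+(\im Z)^2\},\qquad E=\C\setminus\Pi .
\]
The map $Z=\frac{1-\omega^2}{2m-2}-\omega$ is conformal from $\{\re\omega>0\}$ onto $E$, and it sends $1$ to $-1$. Define
\[
f(Z)=(2m-2)^{-1/m}(\omega-1)(\omega+1)^{2/m-1}.
\]
Let $V=\log|f|$ on $E$ and $V=\frac1m\log\re Z$ on $\Pi$.

\begin{lemma}\label{parabola}
The only zero of $f$ is $-1$, and $|f'(-1)|=c_m$. We have $e^{mV}\ge\re Z$ on $\C$, and $|f|^m=\re Z$ on $\p\Pi$. The function $V$ is continuous and superharmonic on $\C\setminus\{-1\}$, and $e^{mV}/|Z|\to1$ as $Z\to\infty$.
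\end{lemma}

\begin{proof}
The derivative at $-1$ and the behavior at infinity are read off from the formulas. By the convexity of $y\mapsto y^{m/2}$, for $\re\omega>-1$ we have
\begin{align*}
(2m-2)|f|^m&\ge|\omega+1|^2+\tfrac m2\big(|\omega-1|^2-|\omega+1|^2\big)\\
&=(2m-2)\re Z+2(\re\omega)^2,
\end{align*}
with equality when $\re\omega=0$. So $\log|f|-\frac1m\log\re Z$ is nonnegative on both sides of $\p\Pi$ and vanishes on $\p\Pi$. Hence $V$ is $C^1$ across $\p\Pi$. It is harmonic on $E\setminus\{-1\}$ and concave on $\Pi$, so it is superharmonic.
\end{proof}

\begin{prop}\label{lower}
Let $\W$ be a bounded open set given near $0$ by $\rho<0$, where $\rho=\re z-H(w)+o(\|x\|^m)$. If $c>0$ and an admissible gauge $h$ satisfies $h^m\ge c^mH$, then
\[
\liminf_{\dd\to0}\dd^{1-1/m}F_S^\W(P_\dd,\nu)\ge c_m\,c .
\]
\end{prop}

\begin{proof}
Let $u$ satisfy \eqref{adm} and fix $\e>0$. Put
\[
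v_1=\log(c|f|)-\e-\e\log|\omega+1|\quad\text{on }\cl E,\qquad v_2=\tfrac1m\log|Z+1|-A .
\]
Choose $A$ so large that $v_2<v_1$ on $\{|Z+1|=1/2\}$ and $\log\|x\|\le A$ on $\W$. Replacing $u$ by $\max(u,\log\|x\|-A)$ and $h$ by $\max(h,e^{-A}|w|)$ preserves the hypotheses. Let
\[
\Psi_\dd=\max\big(\log h(w),\ v_2(z/\dd)+\tfrac1m\log\dd\big).
\]
As $\dd\to0$, this converges uniformly on compact subsets of $\C^n\setminus\{0\}$ to $\Psi_0=\max(\log h,\frac1m\log|z|-A)$. Near $0$ we have $\log\|x\|-A\le\Psi_0\le u$. So Lemma \ref{patch} gives an arbitrarily small $s'$ and, for all small $\dd$, a psh function $u_\dd\le0$ on $\W$ that equals $\Psi_\dd-2\e$ for $\|x\|<s'$.

Let $v=v_1$ on $\{|Z+1|\le1/2\}$, $v=\max(v_1,v_2)$ on the rest of $E$, and $v=v_2$ on $\Pi$. This function is subharmonic off $\p\Pi$, and it equals $v_2$ for large $|Z|$. Put
\[
\widetilde\Psi_\dd=\max\big(\log h(w),\ v(z/\dd)+\tfrac1m\log\dd\big).
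\]
We claim that $\widetilde\Psi_\dd$ is psh on $\W\cap\{\|x\|<s'\}$. Only points with $z/\dd\in\p\Pi$ need checking. At these points $|z|\le C\re z$, so $\rho<0$ gives
\[
\re z\le c^{-m}h(w)^m+o(1)\big(\re z+h(w)^m\big)\qquad\text{as }s'\to0 .
\]
Thus $e^{-\e}c\,(\re z)^{1/m}\le h(w)$ if $s'$ is small. By Lemma \ref{parabola}, $v_1(z/\dd)+\frac1m\log\dd\le\log h(w)$. The claim now follows from the gluing lemma.

The functions $\widetilde\Psi_\dd$ and $\Psi_\dd$ differ only where $\|x\|=O(\dd^{1/m})$, and both are negative there. For small $\dd$ we may therefore replace $u_\dd$ by $\widetilde\Psi_\dd-2\e$ on $\{\|x\|<s'\}$. Near $P_\dd$ the new function is $\max(\log h(w),\log|g(z)|)-2\e$, where $g$ is holomorphic, $g(-\dd)=0$ and
\[
|g'(-\dd)|=(2e)^{-\e}c\,c_m\dd^{1/m-1}.
\]
Apply Lemma \ref{smoothpole} with $q(z,w)=e^{-3\e}|g'(-\dd)z|$, and let $\e\to0$.
\end{proof}

\begin{proof}[Proof of \eqref{ringS}]
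With $z=r-z_0$, Proposition \ref{lower} applies with $H=|w|^m/2r$. On $\W$ we have $|w|^m<1-|z_0|^2\le|1-rz_0|^2/(1-r^2)$, so
\[
u=\log|w|+\frac1m\log\frac{1-r^2}{|1-rz_0|^2}\le0 .
\]
Hence $c|w|$ is admissible for every $0<c<(1-r^2)^{-1/m}$. This gives the lower bound.

For the upper bound, restriction to a slice lets us assume $n=2$. Rescale $w$ so that $H=|w|^m$. For each $R>0$ with $R^m<(1-r^2)/2r$ there is $\tau>0$ such that
\[
\W\supset\{\re z<|w|^m,\ |z|<2\tau,\ |w|<R\}.
\]
Let $S$ be the upper limit of $\dd^{1-1/m}F_S^\W(P_\dd,\nu)$. It suffices to show that $S\le c_m/R$. Choose $\dd_j\to0$ and Sibony functions $u_j$ with poles $P_{\dd_j}$ such that $\dd_j^{1-1/m}q_{u_j}(\nu)\to S$. Put
\[
G_j(Z,W)=\max_\theta u_j(\dd_jZ,\dd_j^{1/m}e^{i\theta}W)-\tfrac1m\log\dd_j,\qquad M=\{\re Z<|W|^m\}.
\]

\emph{Step 1: bounds for $G_j$.} If $K\ge1$ and $\re b<0$, the set $\{|W|^m=K|Z-b|\}$ lies in $M$. On it $G_j$ is a subharmonic function of $Z$, because $G_j$ depends only on $Z$ and $|W|$. For $b=-1$ this function is at most $\frac1m\log|Z+1|+O(1)$ near $-1$. The Schwarz lemma on the disc $|Z+1|<\min(\tau,R^m/K)/\dd_j$ gives
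\begin{equation}\label{cone}
G_j\le\log|W|-\tfrac1m\log\min(K\tau,R^m)
\end{equation}
whenever $|W|^m=K|Z+1|>0$, $K\ge1$ and $\dd_j|W|^m<\min(\tau,R^m)$.

Each point of $M$ with $W\ne0$ lies on a set $\{|W|^m=K|Z-b|\}$ with $K>1$ and $\re b<0$. Nearby points lie on such sets with the same $b$ and nearby $K$. On these sets \eqref{cone} applies on a fixed large circle in the $Z$-plane. The maximum principle bounds the $G_j$ from above near the given point, uniformly for large $j$. Near points with $W=0$ the same follows from the maximum principle in $W$.

Thus $G=\uplim G_j$ is psh on $M$. By the Schwarz lemma, $G\le\log|(Z+1,W)|+C$ near $(-1,0)$.

\emph{Step 2: a Liouville argument.} For $Z\ne-1$ let $U(Z,s)=G(Z,e^s)-s$. It is convex in $s$ and, by \eqref{cone}, bounded above as $s\to\infty$. So it is nonincreasing in $s$.

For $k>0$ put $g_k(Z)=U(Z,V(Z)+k)$, which is defined by Lemma \ref{parabola}. On a small disc centered at $Z_0\neq-1$, let $\widetilde V\le V$ be the harmonic function with boundary values $V$. Then $g_k(Z_0)\le U(Z_0,\widetilde V(Z_0)+k)$, and $U(\cdot,\widetilde V+k)$ is subharmonic with boundary values $g_k$. So $g_k$ is subharmonic on $\C\setminus\{-1\}$. It is bounded above near $-1$ by the pole of $G$, and near infinity by \eqref{cone}. Hence it is a constant $\vartheta(k)$. By \eqref{cone}, $\vartheta(k)\le-\log R$ for large $k$.

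In the interior of $\Pi$, the function
\[
U\big(Z,\tfrac1m\log|Z|+k\big)=\vartheta\big(k+\tfrac1m\log(|Z|/\re Z)\big)
\]
is subharmonic. It attains its maximum on the real axis, since $\vartheta$ is nonincreasing, and so it is constant. Thus $\vartheta$ is constant on $[k,k+\e_0]$, with $\e_0>0$ independent of $k$. Therefore $\vartheta(k)\le-\log R$ for all $k>0$.

\emph{Step 3: the derivative at the pole.} Apply \eqref{schwarz} to the rescaled $u_j$ on the two discs $Z\mapsto(Z,\pm e^kf(Z))$, $|Z+1|\le1/2$. Here we use $t=e^kf(Z)$ as the parameter. The mean of the two tangent vectors at $t=0$ is $(e^{-k}/f'(-1),0)$. The triangle inequality gives
\[
\log\frac{S}{e^kc_m}\le\max_{|Z+1|=1/2}g_k(Z)\le-\log R .
\]
Let $k\to0$.
\end{proof}

\section{The metrics on a general domain}

From now on $m=2$. We begin with the Kobayashi metric.

\begin{prop}\label{kob}
Let $\W$ be a bounded open set with a $C^2$ defining function \eqref{taylor} near $0$.
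\begin{enumerate}
\item[(i)] Let $\phi_j:\D\to\W$ satisfy $\phi_j(0)=P_{\dd_j}$ and $\phi_j'(0)=\lambda_j\nu$, where $\dd_j\to0$. If $\phi_j\to\psi$ locally uniformly, then $\psi$ is a contact disc and $\limsup\dd_j^{-3/4}|\lambda_j|\le\Lambda(\psi)$.
\item[(ii)] The lower and upper limits of $\dd^{3/4}F_K^\W(P_\dd,\nu)$ lie in $[\bar\kappa(\W),\kappa(\W)]$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Write $\phi_j=(f_j,g_j)$, and let $M_j(s)$ be the supremum of $|f_j|$ on $\{|\z|<s\}\cap\D$. By the Schwarz lemma, $|g_j|\le C|\z|^2$ and $M_j(s)\le\dd_j+Cs$. Since $\re z\le C|x|^2$ on $\W$, the Borel--Carath\'eodory inequality gives
\[
M_j(s)\le3\dd_j+C\big(s^4+M_j(2s)^2\big).
\]
Using this twice, we get $|f_j(\z)|\le C(\dd_j+|\z|^4)$. So $\psi$ is a contact disc, with leading coefficients $a$ and $b$, say.

Any subsequence of $f_j(\dd_j^{1/4}t)/\dd_j$ has a further subsequence converging to a polynomial $p=-1+a_1t+a_2t^2+a_3t^3+at^4$. Along it, $\dd_j^{-3/4}\lambda_j\to a_1$. Also $g_j(\dd_j^{1/4}t)/\dd_j^{1/2}\to bt^2$. By \eqref{normal}, $\re p\le H(b)|t|^4$, so $|a_1|\le\Lambda(\psi)$.

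(ii) The bound by $\bar\kappa$ follows from (i) and Montel's theorem. For the other bound, let $\psi$ be a contact disc in $\W\cup\{0\}$ with $H(b)>0$. Let $p$ be extremal for $\Lambda(\psi)$ and fix $s<1$. Choose a polynomial $g=-a\z^4+O(\z^5)$ that equals $-1$ at the finitely many zeros of $\psi$ in $\{0<|\z|\le s\}$. Put $\psi_\eta=\psi+(\eta g,0)$.

As $\z\to0$, uniformly in $0<\eta<1$,
\[
\rho(\psi_\eta)=\rho(\psi)-\eta\re(a\z^4)+\eta\,o(|\z|^4)=(1-\eta)\rho(\psi)-\eta\big(H(b)+o(1)\big)|\z|^4 .
\]
Near the other zeros of $\psi$, $\rho(\psi_\eta)$ is strictly decreasing in $\eta$ for small $\eta$. So for small $\eta$ we have $\psi_\eta(\z)\in\W$ whenever $0<|\z|\le s$.

The polynomial $p_\eta=(1-\eta)p-\eta$ satisfies $\re p_\eta-H(b)|t|^4\le-\eta(1+H(b)|t|^4)$. Define
\[
\phi(\z)=\psi_\eta(\z)+\big(\dd\,p_\eta(\z/\dd^{1/4})-(1-\eta)a\z^4,\ 0\big).
\]
By \eqref{normal},
\[
\rho(\phi)\le-\eta\big(\dd+H(b)|\z|^4\big)+o(\dd+|\z|^4).
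\]
This is negative on a fixed disc about $0$ for all small $\dd$. Also $\phi\to\psi_\eta$ uniformly as $\dd\to0$. So $\phi$ maps $\{|\z|\le s\}$ into $\W$ for small $\dd$. Finally $\phi(0)=P_\dd$ and $\phi'(0)=(1-\eta)p'(0)\dd^{3/4}\nu$. Let $\eta\to0$ and $s\to1$.
\end{proof}

For the Sibony metric we first let the pole tend to the boundary. In the rest of this section $\W$ and $P$ are as in Theorem \ref{main}.

\begin{lemma}\label{limit}
The number $S=\limsup_{\dd\to0}\dd^{1/2}F_S^\W(P_\dd,\nu)$ is finite. There are a psh function $u\le0$ on $\W$ and a gauge $h$, positive away from $0$, such that $u-\log\|x\|$ is bounded, $h^2\ge8S^2H$, and
\begin{equation}\label{curves}
\limsup_{t\to0}\big(u(at^2,tv)-\log|t|\big)\ge\log h(v)\qquad\text{whenever }|a|<H(v).
\end{equation}
\end{lemma}

\begin{proof}
We first show that every Sibony function $u_\dd$ with pole $P_\dd$ satisfies
\begin{equation}\label{growth}
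u_\dd(x)\le\log(\|x\|+\dd^{1/2})+C
\end{equation}
with a uniform $C$. (This also follows from \cite{EN}.)

For $(a,v)$ in a compact subset of $\{|a|<H(v)\}$, \eqref{normal} gives $t_0>0$ such that
\begin{equation}\label{discs}
(-\dd+at^2,tv)\in\W\qquad\text{for }|t|\le t_0\text{ and all small }\dd .
\end{equation}
On these discs $u_\dd\le\log(|t|/t_0)$. Fix $v_0$ with $H(v_0)>0$. For $x\in\W$ near $0$ choose $X=(X_1,v_0)$ with $\p\rho(x)X=0$, so that $X_1=O(|x|)$. The real Hessian of $\rho$ at $0$ is negative definite on $\C(0,v_0)$. Hence $x+tX\in\W$ for $t$ in a fixed disc. If $|t|=K(\|x\|+\dd^{1/2})$, then
\[
x+tX=(-\dd+at^2,tv)\qquad\text{with }(a,v)=(0,v_0)+O(1/K).
\]
With $K$ large and fixed, the maximum principle gives \eqref{growth} near $0$. Elsewhere it is trivial.

Choose Sibony functions $u_j$ with poles $P_{\dd_j}$ such that $\dd_j\to0$ and $\dd_j^{1/2}q_{u_j}(\nu)\to S$. Put
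\[
u=\uplim u_j,\qquad G_j(Z,W)=u_j(\dd_jZ,\dd_j^{1/2}W)-\tfrac12\log\dd_j,\qquad G=\uplim G_j .
\]
By \eqref{growth}, $u\le\log\|x\|+C$, and $G$ is psh on $M=\{\re Z<H(W)\}$ with $G\le\log(1+\|(Z,W)\|)+C$. By the Schwarz lemma, $G\le\log|(Z+1,W)|+C$ near $(-1,0)$. Define
\[
\log h(v)=\lim_{s\to0}\Big(\max_{|t|=s}G(-1,tv)-\log s\Big).
\]
This is locally a decreasing limit of psh functions, and $h(tv)=|t|h(v)$.

Fix $v$ with $H(v)>0$. Consider the open set
\[
\mathcal C=\{(\lambda,a):\ |a|<H(v),\ \re(-1+\lambda t+at^2)<H(v)|t|^2\text{ for all }t\in\C\}.
\]
For $(\lambda,a)\in\mathcal C$, the function $G(-1+\lambda t+at^2,tv)-\log|t|$ is subharmonic and bounded above on $\C\setminus\{0\}$. So it is constant. Two of these curves meet at some $t\ne0$ whenever both of their parameters differ. Hence the constant is the same for all $(\lambda,a)\in\mathcal C$, and taking $(0,0)$ we find
\begin{equation}\label{liouville}
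G(-1+\lambda t+at^2,tv)=\log|t|+\log h(v).
\end{equation}

If $0<\lambda<\sqrt{8H(v)}$, then $(\lambda,a)\in\mathcal C$ for real $a$ slightly larger than $-H(v)$. Apply \eqref{schwarz} to $G_j$ on this curve and on the one with $-v$ in place of $v$. By \eqref{liouville} and the triangle inequality, $\lambda S\le h(v)$. Thus $S<\infty$ and $h^2\ge8S^2H$.

Now let $|a|<H(v)$ and $(a_j,v_j)\to(a,v)$. By \eqref{discs} and the maximum principle, for small fixed $s$ and large $j$,
\[
G_j(-1+a_j,v_j)\le\max_{|t|=s}u_j(-\dd_j+a_jt^2,tv_j)-\log s .
\]
Take upper limits and use \eqref{liouville} with $\lambda=0$, $t=1$. We get
\[
\log h(v)\le\max_{|t|=s}u(at^2,tv)-\log s,
\]
which proves \eqref{curves}. Finally, replace $u$ by $\max(u,\log\|x\|-A)$ and $h$ by $\max(h,e^{-A}|w|)$ with $A$ large.
\end{proof}

To pass from \eqref{curves} to the pointwise bound \eqref{adm}, we must regularize $u$. Patching local translates goes back to Sibony \cite{S2} and Forn\ae ss and Wiegerinck \cite{FW}. The next lemma allows us to do it for functions that are not continuous.

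\begin{lemma}\label{breg}
Suppose that $\p\W$ is B-regular. Let finitely many compact sets $K_i$ cover $\cl\W$, and let $U_i\supset K_i$ be open. For small $\tau>0$ let $v_i^\tau$ be uniformly bounded psh functions on $\W\cap U_i$. Assume that $v_i^\tau-v_j^\tau\to0$ locally uniformly on $\W\cap U_i\cap U_j$ as $\tau\to0$. Then for each $\e>0$ and all small $\tau$ there is a psh function $v$ on $\W$ with $v\le\max_iv_i^\tau$ and $v\ge v_i^\tau-\e$ on $\W\cap K_i$.
\end{lemma}

\begin{proof}
Choose $\chi_i\in C_0^\infty(U_i)$ with $0\le\chi_i\le1$ and $\chi_i=1$ on $K_i$. Choose a quadratic polynomial $\varphi$ with $\varphi\le-1$ on $\cl\W$ and all $\chi_i+\varphi$ psh. Let $\eta=\e/\max_{\cl\W}|\varphi|$ and $a_i=v_i^\tau+\eta(\chi_i+\varphi)$. Let $M$ be a bound for all $|a_i-a_j|$ that does not depend on $\tau$.

Write $d$ for the distance to $\p\W$. By B-regularity there are $d_0>0$ and continuous psh functions $\psi_i$ near $\{d\le d_0\}$ such that, on this set,
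\[
\psi_i<\eta/5,\qquad \psi_i>0\ \text{ where }\chi_i=\tfrac25,\qquad \psi_i<-M\ \text{ where }\chi_i\in\{\tfrac15,\tfrac35\}.
\]
Consider $a_i$ on $A_i=\W\cap\{\chi_i>\frac25\}$, and $b_i=a_i+\psi_i$ on $B_i=\W\cap\{\frac15<\chi_i<\frac35,\ d<d_0\}$. Let $v(x)$ be the maximum of those functions whose domain contains $x$. The two required inequalities are clear.

To see that $v$ is psh, take $\tau$ so small that $|v_i^\tau-v_j^\tau|<\eta/10$ at all points of $\W\cap\operatorname{supp}\chi_i\cap\operatorname{supp}\chi_j$ with $d\ge d_0/2$. Let $x\in\W\cap K_j$, so that $x\in A_j$.
\begin{itemize}
\item If $x\in\p A_i$ and $d(x)<d_0$, then $x\in B_i$ and $b_i>a_i$ near $x$.
\item If $x\in\p A_i$ and $d(x)\ge d_0$, then $a_j>a_i$ near $x$.
\item If $x\in\p B_i$, then $a_j>b_i$ near $x$. This follows from $\psi_i<-M$ when $\chi_i(x)\in\{\frac15,\frac35\}$, and from $\chi_i\le\frac35$, $\psi_i<\eta/5$ when $d(x)=d_0$.
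\end{itemize}
So near $x$ the function $v$ is the maximum of the psh functions whose domains contain $x$.
\end{proof}

\begin{prop}\label{transfer}
Let $S>0$, $u$ and $h$ have the properties listed in the second sentence of Lemma \ref{limit}. Assume one of the following.
\begin{enumerate}
\item[(i)] $u$ extends to a psh function $\le0$ on a neighborhood of $\cl\W\setminus\{0\}$, with $u-\log\|x\|$ bounded.
\item[(ii)] $\p\W$ is B-regular.
\end{enumerate}
Then $\sigma(\W)\ge S$.
\end{prop}

\begin{proof}
Fix $A$ with $|u-\log\|x\||\le A$ and $h\le e^A|w|$. Write $H(w)=\langle Bw,w\rangle$, and put
\[
\ell(x)=\log\|x\|-A,\qquad L(w)=e^{-A}|Bw|/\|B\|,\qquad \Sigma_\theta=\{|Bw|>\theta\|x\|\}.
\]
Then $\log L\le\ell$. Fix small $\e,\eta>0$, and choose $\theta>0$ so small that
\begin{equation}\label{theta}
(1-\eta)(\log\|x\|+A+1)+\eta\log L(w)\le\ell(x)\qquad\text{outside }\Sigma_\theta .
\end{equation}

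\emph{Step 1: regularization near $0$.} Let $T_\tau w=w+\tau Bw$. Let $\mathcal F_\tau$ be the compact family of maps
\[
F(z,w)=(z+Q(w),Tw),\qquad \|Q\|\le\mu\tau,\quad\|T-T_\tau\|\le\mu\tau,
\]
where $Q$ is a holomorphic quadratic form and $T$ is linear. By \eqref{normal} we can fix $\mu,s>0$, depending on $\theta$, such that for all small $\tau$
\[
\rho(F(x))\le\rho(x)-\tau|Bw|^2\qquad\text{on }\Sigma_{\theta/2}\cap\{\|x\|<2s\}.
\]
So $u_\tau=\max_{F\in\mathcal F_\tau}u\circ F$ is psh on $\W\cap\Sigma_{\theta/2}\cap\{\|x\|<2s\}$, and $u_\tau\le\log\|x\|+A+1$. By \eqref{theta} we can glue $(1-\eta)u_\tau+\eta\log L$ to $\ell$ on $\Sigma_\theta$. This gives a psh function $\Psi\le0$ on $\W\cap\{\|x\|<2s\}$ with $\ell\le\Psi\le\log\|x\|+A+1$.

Let $h_1=(h\circ T_\tau)^{1-\eta}L^\eta$, which is a gauge. We claim that
\begin{equation}\label{onGamma}
\Psi\ge\log h_1-\e\quad\text{near $0$ in }\W\cap\Gamma,\qquad\Gamma=\{|z|\le H(w)+\tau\theta^2\|x\|^2\}.
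\end{equation}
Outside $\Sigma_\theta$ this follows from \eqref{theta}. The other points have the form $x=(at^2,tv)$ with $t>0$ and $(a,v)$ in the compact set $\Gamma\cap\cl\Sigma_\theta\cap\{\|\cdot\|=1\}$. It is enough to prove $u_\tau(x)\ge\log h(T_\tau w)-\e$ for small $t$ and for $(a,v)$ near a fixed point $(a_0,v_0)$ of this set.

Put $v_1=T_\tau v_0$. Then $H(v_1)\ge H(v_0)+\frac32\tau\theta^2>|a_0|$. The function
\[
g(t)=u(a_0t^2,tv_1)-\log|t|
\]
extends subharmonically across $0$, and $g(0)\ge\log h(v_1)$ by \eqref{curves}. Fix $\alpha_0>0$. By upper semicontinuity and the sub-mean value inequality, for every small $t>0$ there is $|\alpha|<\alpha_0$ with $g(te^{i\alpha})>g(0)-\e/2$.

If $\alpha_0$ is small and $(a,v)$ is close to $(a_0,v_0)$, then some $F\in\mathcal F_\tau$ sends $(a,v)$ to $(e^{2i\alpha}a_0,e^{i\alpha}v_1)$, because $v_0\ne0$. The map $F$ commutes with the dilations $(z,w)\mapsto(t^2z,tw)$. Hence $u_\tau(x)\ge\log h(tv_1)-\e/2$. Since $h$ is upper semicontinuous, \eqref{onGamma} follows.

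\emph{Step 2: extension to $\W$.} Let $s'<s/4$ be given by Lemma \ref{patch} with $C=A+1$. It does not depend on $\tau$. For some small $\tau$ we shall find a psh function $\tilde u\le\min(0,\log\|x\|+A+1)$ on $\W\cap\{\|x\|>s'/2\}$ such that
\[
\tilde u\ge u_\tau-\e\qquad\text{on }\W\cap K_0,\qquad K_0=\cl\Sigma_\theta\cap\{\|x\|=s\}.
\]

In case (i), take $\tilde u(x)=\max_{|y-x|\le\tau_0}u(y)$ with $\tau_0$ small, and then take $\tau\ll\tau_0$.

In case (ii), the function $u'=\max(u,\log(s'/2)-A)$ is bounded and equals $u$ for $\|x\|\ge s'/2$. Let $U_0=\Sigma_{\theta/2}\cap\{s/2<\|x\|<2s\}$ and $v_0^\tau=u_\tau$. Cover $\cl\W$ by compact sets $K_i\subset U_i$, $i\ge1$, for which there are unit vectors $n_i$ with $\cl B(x+\tau n_i,\tau/2)\subset\W$ for all $x\in\W\cap U_i$ and all small $\tau$. Let $v_i^\tau(x)$ be the maximum of $u'$ on this ball.

For each $i\ge0$, $v_i^\tau(x)$ is the maximum of $u'$ on a set that lies in $B(x,C\tau)$ and contains a ball of radius $\tau/C$. The maximum of $u'$ on $\cl B(y,r)$ is bounded, increasing and convex in $\log r$. Therefore $v_i^\tau-v_j^\tau=O(1/|\log\tau|)$ locally uniformly. Lemma \ref{breg} now provides $\tilde u$.

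In both cases $\Psi\le\max(\tilde u,\ell)+\e$ where $\|x\|=s$. By Lemma \ref{patch}, there is a psh function $u_1\le0$ on $\W$ that equals $\Psi-2\e$ near $0$.

\emph{Step 3: removal of $\Gamma$.} Let $h_2=e^{-3\e}h_1$ and let $s''$ be small. At points of $\W\setminus\Gamma$ with $\|x\|\le s''$, \eqref{normal} gives $|z|-\re z\ge\frac12\tau\theta^2\|x\|^2$. So on this set
\[
\re\sqrt{-z}=\sqrt{(|z|-\re z)/2}
\]
is pluriharmonic, and it has a positive lower bound where $\|x\|=s''$. By \eqref{onGamma}, for large $R$ we can glue $\log h_2-R\re\sqrt{-z}$ to $u_1$ on $(\W\setminus\Gamma)\cap\{\|x\|<s''\}$. The result is $\le0$ on $\W$, and near $0$ it lies between $\log h_2-\e$ and $\log\|x\|+O(1)$. Thus $e^{-4\e}h_1$ is admissible.

We have $H\circ T_\tau\ge H$ and $L^2\ge cH$, with $c>0$ independent of $\e$ and $\eta$. So $h_1^2\ge(8S^2)^{1-\eta}c^\eta H$. Let $\e,\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
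By the Hartogs--Lewy extension theorem, all holomorphic $f:\W\to\D$ extend to a fixed ball about $P$ with the same bound. Their derivatives are equicontinuous near $P$, so $F_C^\W(P_\dd,\nu)$ converges. The limit is positive because $\W$ is bounded. The two general inequalities are Propositions \ref{kob} and \ref{lower}. Together with Lemma \ref{limit}, the second one shows that $\sigma(\W)<\infty$.

(a) The domains $\W_t$ satisfy \eqref{taylor} in the same coordinates and with the same $H$. For $t<t'$ we have $\cl{\W_t}\setminus\{0\}\subset\W_{t'}$. Hence
\[
\kappa(\W_{t'})\le\bar\kappa(\W_t)\le\kappa(\W_t).
\]
Apply Lemma \ref{limit} to $\W_{t'}$, and then Proposition \ref{transfer}(i) to $\W_t$. With Proposition \ref{lower} this gives
\[
\sigma(\W_{t'})\le\liminf\dd^{1/2}F_S^{\W_{t'}}(P_\dd,\nu)\le\limsup\dd^{1/2}F_S^{\W_{t'}}(P_\dd,\nu)\le\sigma(\W_t).
\]
So $\kappa(\W_t)$ and $\sigma(\W_t)$ are monotone in $t$, and (K) and (S) hold at every $t$ where both are continuous.

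(b) Here $P\in\p K$, and we show that $\bar\kappa=\kappa$. By \cite{DF1} there is a continuous function $\varrho$ on $\cl D$ that is psh and negative in $D$ and vanishes on $\p D$. Let $\psi$ be a contact disc. Then $\varrho\circ\psi$ is subharmonic, as one sees by translating small pieces of $\psi$ into $D$. It is negative at $0$, so $\psi(\D)\subset D$.

Let $T$ be the dilation about $P$ by the factor $1+\tau$, in the original coordinates. Since $\p K$ contains no segment, $T$ maps $\cl\W\setminus\{P\}$ into the complement of $K$. In the coordinates of \eqref{taylor},
\[
T(z,w)=(1+\tau)(z+\tau Q(w),w).
\]
So for $s<1$ and small $\tau$, the map $\z\mapsto T\psi(s\z)$ is a contact disc in $\W\cup\{0\}$. Its leading coefficients tend to those of $\psi$ as $\tau\to0$ and $s\to1$. The continuity of $\Lambda$ gives $\bar\kappa=\kappa$.

(c) If $\p\W$ is B-regular, then (S) follows from Lemma \ref{limit} and Propositions \ref{transfer}(ii) and \ref{lower}.

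For the last assertion we use the following facts from \cite{S2}. Compact subsets of strongly pseudoconvex hypersurfaces and of totally real submanifolds are B-regular. So is any compact set that is a countable union of B-regular compact sets.

Let $\p\W\subset\C^2$ be smooth and of finite type. Where the Levi form is nonzero, $\p\W$ is strongly pseudoconvex from one side. At every other point, some iterated derivative of the Levi form along real complex-tangential vector fields is nonzero. Such a point lies in a surface $\{\mu=0,\ X\mu\ne0\}\subset\p\W$, where $\mu$ is real and $X$ is complex-tangential. This surface is totally real, and countably many such surfaces suffice. So $\p\W$ is B-regular. A compact real-analytic hypersurface in $\C^2$ contains no complex curve \cite{DF3}, and therefore has finite type.
\end{proof}

\begin{proof}[Proof of \eqref{ringK}]
By Theorem \ref{main}(b) and its proof, $\dd^{3/4}F_K\to\bar\kappa$. We have $z=r-z_0$ and $H=|w|^2/2r$. Let
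\[
\Phi(z_0,w)=\frac{(r-z_0,\ \sqrt{1-r^2}\,w)}{1-rz_0},
\]
an involutive automorphism of the unit ball. For a contact disc $\psi$, the leading coefficients of $\Phi\circ\psi$ are $a'=a/(1-r^2)$ and $b'=b/\sqrt{1-r^2}$. Parseval's identity gives $|a'|^2+|b'|^2\le1$. The condition $|a|\le H(b)$ reads $2r|a'|\le|b'|^2$.

Conversely, suppose that both conditions hold, and let $\psi(\z)=\Phi(a'\z^4,b'\z^2)$. Then
\[
1-|\psi|^2=(1-r^2)\,\frac{1-|a'\z^4|^2-|b'\z^2|^2}{|1-ra'\z^4|^2}\in(0,1-r^2],
\]
so $\psi$ is a contact disc. Thus
\[
1/\bar\kappa=\max\big\{\Lambda(a,\beta):\ |a|\le\beta,\ |a|^2+2r(1-r^2)\beta\le(1-r^2)^2\big\}.
\]
Write the competing polynomial as $p(\lambda t)$ with $p'(0)=1$, and let $(a,\beta)$ now be the parameters of $p$. The constraint becomes $(1-r^2)|\lambda|^{-4}\ge r\beta+\sqrt{r^2\beta^2+|a|^2}$. This is \eqref{ringK}.
\end{proof}

\section{Domains on which the limits do not exist}

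Both examples have the boundary $\re z=|w|^2$ near $P=0$. Far from $P$ we place an obstacle that lets large discs pass only for certain values of $\dd$. Corners are removed with the following lemma.

\begin{lemma}\label{round}
Let $\W'$ be a bounded open set and let $A$ be compact. Suppose that $\W'$ has a $C^\infty$ defining function near each point of $A\cap\p\W'$. Then some open set $\W\subset\W'$ with $C^\infty$ boundary agrees with $\W'$ in a neighborhood of $A$.
\end{lemma}

\begin{proof}
Let $\rho$ be a bounded smooth defining function of $\W'$ on a bounded neighborhood $U$ of $A$. Let $\chi\ge0$ be a smooth exhaustion function of $U$ that vanishes near $A$. Take $\W=\{\rho+t\chi<0\}$, where $t>0$ is a regular value of $-\rho/\chi$ on $\{\chi>0\}$.
\end{proof}

Below we keep the component of $\W$ that has $0$ in its boundary. In higher dimensions we first multiply $\W'$ by a ball and $A$ by its center. The discs that we construct persist, and the lower bounds persist by projection.

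\begin{proof}[Proof of Theorem \ref{counter} for $F_K$]
Let $n=2$, $\Delta=\{|w-\frac14|<\frac18\}$ and $\gamma=\{|w-\frac14|=\frac1{16}\}$. If $g=b\z^2+\cdots$ maps $\D$ into $\cl\D$ and $|b|$ is close to $1$, then $g$ is close to $b\z^2$ on compact sets. So there is $b_0<1$ such that, when $|b|\ge b_0$, the map $g$ has an inverse branch $\chi:\Delta\to\{|\z|<3/4\}$.

Since $\Lambda(0,b_0^2)<\Lambda(0,1)$, we can choose $s<1$ and $p=-1+a_1t+a_2t^2+a_3t^3$ with
\[
a_3\ne0,\qquad\re p<|t|^4\ \text{ on }\C,\qquad s|a_1|>\Lambda(0,b_0^2).
\]
Put $\phi_\e(\z)=(\e^4p(\z/\e),\z^2)$. The first component is a polynomial in $\e$ that starts with $a_3\z^3\e$. So for small $\tau$ there is a holomorphic function $Y$ near $\{|z|\le\tau\}\times\cl\Delta$ with
\[
z=Y^4p(\sqrt w/Y),\qquad Y(0,w)=0,\qquad\p_zY\ne0 .
\]
For small $\e$ we have $Y=\pm\e$ on the two sheets of $\phi_\e(\D)$ over $\Delta$. We also take $\tau$ so small that $\Lambda(a,b_0^2)<s|a_1|$ for $|a|\le\tau$.

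Let $I_k=(10^{-k},2\cdot10^{-k})$ for $k\ge1$. Let $\eta\ge0$ be a smooth even function on $\mathbb R$ that is positive exactly on the intervals $\pm I_k$. We require $\eta\le\eta_k$ on $\pm I_k$, for a decreasing sequence $\eta_k$ chosen below. In $\{|z|\le\tau\}\times\Delta$ define
\begin{align*}
K_1&=\{\im Y\ge\eta(\re Y)+(|w-\tfrac14|^2-\tfrac1{256})^2\},\\
K_2&=\{\im Y\le-\eta(\re Y)-|w-\tfrac14|^2\}.
\end{align*}
These sets are compact if $\tau$ is small. Let
\[
\W'=\{\re z<|w|^2,\ |z|<\tau,\ |w|<1\}\setminus(K_1\cup K_2).
\]
The sets $K_1$ and $K_2$ meet $\{z=0\}$ in $\gamma$ and in $\{1/4\}$ respectively. So Lemma \ref{round} applies with $A=\{0\}\times\{|w|\le s^2\}$ and gives $\W$.

For $\e=\frac32\cdot10^{-k}$ and large $k$, the disc $\phi_\e(s\z)$ lies in $\W'$ and close to $A$. So it lies in $\W$, and
\begin{equation}\label{good}
\dd^{3/4}F_K^\W(P_\dd,\nu)\le\frac1{s|a_1|}\qquad\text{for }\dd=\e^4 .
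\end{equation}

Now consider any holomorphic $\phi=(f,g):\D\to\{|z|\le\tau\}\times\cl\D$ with $f(0)=-\dd$, $g=b\z^2+\cdots$ and $|b|\ge b_0$. Put $y(w)=Y(f(\chi(w)),w)$. We claim that for each $k$ there is $\eta_k>0$ with the following property. If
\[
\im y\le\eta_k\ \text{ on }\gamma,\qquad\im y(\tfrac14)\ge-\eta_k,\qquad|\re y|\in I_k\ \text{ somewhere on }\gamma\cup\{\tfrac14\},
\]
then $\dd^{1/4}\in J_k=(\frac12\cdot10^{-k},3\cdot10^{-k})$.

If the claim fails, Montel's theorem gives a limit disc with $\dd^{1/4}\notin J_k$, $\im y\le0$ on $\gamma$ and $\im y(\frac14)\ge0$. By the maximum principle, $y$ is a real constant $\e$, and $|\e|\in\cl{I_k}$. The polynomial $\prod_\pm\big(z-\e^4p(\pm\sqrt w/\e)\big)$ then vanishes on an open piece of $\phi$, hence on all of $\phi$. At $\z=0$ this says that $\dd=\e^4$, a contradiction. This proves the claim, and we may take the $\eta_k$ decreasing.

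If such a disc $\phi$ lies in $\W'$, then $\im y<\eta(\re y)$ on $\gamma$ and $\im y>-\eta(\re y)$ at $1/4$. By the mean value property, $|\re y|$ lies in some $I_k$ at a point of $\gamma\cup\{1/4\}$. The claim applies with the least such $k$, and so $\dd^{1/4}\in\bigcup_kJ_k$.

The numbers $4\cdot10^{-j}$ are not in this union. Hence for $\dd_j=(4\cdot10^{-j})^4$, every disc in $\W'$ through $P_{\dd_j}$ in the direction $\nu$ has $|b|<b_0$. A limit of such discs has $|b|\le b_0$ and $|a|\le\tau$. By Proposition \ref{kob}(i),
\[
\liminf_j\dd_j^{3/4}F_K^\W(P_{\dd_j},\nu)\ge\Big(\max_{|a|\le\tau}\Lambda(a,b_0^2)\Big)^{-1}>\frac1{s|a_1|}.
\]
In view of \eqref{good}, there is no limit.
\end{proof}

The second example combines the twisting of the worm domain \cite{DF2} with a series of logarithms, as in the known examples of psh functions that cannot be regularized (see \cite{Pl}).

\begin{proof}[Proof of Theorem \ref{counter} for $F_S$]
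Let $n=3$, with coordinates $(z,w,y)$. Put $r=10^{-4}$ and $X=\log(|w|/r)$. Choose smooth real functions $\theta(w)$ and $\xi(w)\ge0$ such that $\theta=4-2X^2$ and $\xi=0$ for $|X|\le3$, and $\xi>1$ for $X\le-4$. For a smooth function $\eta(z,w)\ge0$ let
\[
\W^\eta=\{(z,w,y)\in\D^3:\ \re z<|w|^2,\ \re(ye^{-i\theta(w)})+\xi(w)+\eta(z,w)>0\}.
\]

First take $\eta=0$. On $\W^0\cap\{|X|<3\}$ there is a pluriharmonic branch $Y$ of $\arg y$ with $|Y-\theta|<\pi/2$. Thus $Y>0$ where $|X|=1$, and $Y<-2$ where $|X|=2$. Consider the function equal to
\[
X,\qquad\max(X,Y),\qquad Y,\qquad\max(Y,0),\qquad0
\]
on the five consecutive regions separated by $X=-2,-1,1,2$. It is psh on $\W^0$ and less than $6$. So the gauge $e^{-6}|w|/r$ is admissible, and Proposition \ref{lower} gives
\begin{equation}\label{big}
\liminf_{\dd\to0}\dd^{1/2}F_S^{\W^0}(P_\dd,\nu)\ge\frac{e^{-6}}{r\sqrt8}>8 .
\end{equation}

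Let $\dd_k=4^{-k}$ for $k\ge1$, and put
\[
\psi(z,w)=\sum_k\e_k\log\frac{|(z+\dd_k)^2-\dd_kw^2|}5 ,
\]
where $\e_k>0$ and $\sum_k\e_k\log(\dd_k^2/20)>-1$. Then $\psi\le0$ is psh on $\D^2$. Since $|\dd_k-2\dd_j|\ge\dd_k/2$, we have $\psi(-2\dd_j,0)>-1$ for every $j$, and $\psi$ is continuous near these points.

Choose $\eta$ so that, in $\D^2$, it is positive exactly on the open set $\{\psi<\log(re^{-4}/4)\}$. Apply Lemma \ref{round} to $\W^\eta$ and $A=\{(0,w,0):|w|\le1/2\}$ to obtain $\W$.

For large $k$ the two discs $(-\dd_k+\dd_k^{1/2}t,\pm t,0)$, $|t|<1/2$, lie in $\W$, because $\psi=-\infty$ on them. By the triangle inequality,
\[
\dd_k^{1/2}F_S^\W(P_{\dd_k},\nu)\le2 .
\]

Now let $\dd=2\dd_j$, and let $u$ be a Sibony function on $\W^0$ with pole $P_\dd$. Put $\ell=\log(|x-P_\dd|/4)$, which is negative on $\D^3$. On $\W^\eta\setminus\W^0$ we have $\eta>0$ and $|w|>re^{-4}$, so $\psi<\ell$. We can therefore glue $u+\psi$ to $\ell$ on $\W^0$. The result is psh and $\le0$ on $\W^\eta$. Near $P_\dd$ it equals $\log|x-P_\dd|+O(1)$ and is at least $\log q_u(x-P_\dd)-1$. By Lemma \ref{smoothpole},
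\[
F_S^\W(P_\dd,\nu)\ge F_S^{\W^\eta}(P_\dd,\nu)\ge e^{-1}F_S^{\W^0}(P_\dd,\nu).
\]
By \eqref{big}, the lower limit of $\dd^{1/2}F_S^\W(P_\dd,\nu)$ along $\dd=2\dd_j$ is at least $8/e>2$. So there is no limit.
\end{proof}

\begin{remark}
Taking $r$ smaller in the last example makes the ratio of the upper and lower limits as large as we please.
\end{remark}

\end{document}
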